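\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Bijections on $r$-Shi Arrangements of All Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
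\maketitle

\begin{abstract}
Fu, Wang and Zhu gave a bijection from regions of the $r$-Shi arrangement of type $A$ to $O$-rooted labeled $r$-trees. We construct a bijection of this kind, with an explicit inverse, for every irreducible crystallographic root system $\Phi$. The construction is case-free and allows unequal parameters. Trees are replaced by rooted colored $\Phi$-forests, which are counted by the Laplacian of the Weyl group, and the forest of a region is read from the point of the region nearest to a base point. The number of edges is the codimension of the face containing this point. We also invert the map of Fu, Wang and Zhu, which gives the direct proof of surjectivity they asked for. Finally, we show that in type $G_2$ the edges cannot be required to be Shi hyperplanes, as they are for their map.
\end{abstract}

\section{Concepts and Backgrounds}

The purpose of this paper is to carry the correspondence between Shi regions and trees from type $A$ to all root systems. The information we use about a region is its nearest point to a fixed base point, together with the alcove of minimal length in the region.

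For a finite arrangement $\mathcal A$ of hyperplanes in a real space, $\cR(\mathcal A)$ denotes the set of {\bf regions}, the components of its complement. The {\bf $r$-Shi arrangement} $\cS_n^r$ in $\RR^n$ has the hyperplanes $x_i-x_j=k$ with $i<j$ and $-r<k\le r$. An {\bf $O$-rooted labeled $r$-tree} is a graph built from the complete graph on $O=\{o_1,\dots,o_r\}$ by adding $v_1,\dots,v_n$ in some order, each new vertex being joined to $r$ mutually adjacent earlier vertices, its {\bf fathers}. The set $\cT_n^r$ of these graphs has $(rn+1)^{n-1}$ elements \cite{Foata}. We identify it with the set of rooted forests on $[n]$ whose edges are colored by $[r]$; see Proposition \ref{typeA}.

Fu, Wang and Zhu \cite{FWZ} consider, for $i\ne j$ and $k\in[r]$, the functions
\[
c_{ijk}(x)=\begin{cases}x_i-x_j-k,& i<j,\\ x_i-x_j-k+1,& i>j,\end{cases}
\]
which form their {\bf cubic matrix}. Given $x$ in a region, they make $j$ a root if no $c_{ijk}(x)$ is positive. Otherwise $j$ gets the parent $p_j$ and the edge color $q_j$, where $c_{p_jjq_j}(x)$ is the least positive entry with second index $j$.

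\begin{theorem}{\rm\cite[Theorem 2.2]{FWZ}}\label{FWZthm}
This colored forest depends only on the region of $x$, and the resulting map $\Psi_n^r:\cR(\cS_n^r)\to\cT_n^r$ is a bijection.
\end{theorem}

They prove that $\Psi_n^r$ is injective and compare cardinalities, and they ask for a proof of surjectivity that does not rely on the two counts.

Now let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $E$ of dimension $\ell$, scaled so that inner products of roots are rational. Write $\Phi^+$ for the positive roots, $h$ for the Coxeter number, $\alpha^\vee=2\alpha/\ip\alpha\alpha$ for the coroots and $Q^\vee$ for the coroot lattice. Let $\cH$ be the set of all hyperplanes
\[
H_{\alpha,k}=\{x\in E\mid \ip\alpha x=k\},\qquad \alpha\in\Phi,\ k\in\ZZ .
\]
The reflections in them generate the affine Weyl group $\widetilde W$, which contains the translations by $Q^\vee$. The components of the complement of $\cH$ are the {\bf alcoves}, and $A_0$ is the alcove on which $0<\ip\alpha x<1$ for all $\alpha\in\Phi^+$. A {\bf weight} is a $\widetilde W$-invariant function $r:\cH\to\ZZ_{>0}$, and its {\bf Shi arrangement} is
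\[
\cS_\Phi^r=\{H_{\alpha,k}\mid \alpha\in\Phi^+,\ -r(H_{\alpha,k})<k\le r(H_{\alpha,k})\}.
\]
A constant weight gives the usual $r$-Shi arrangement of $\Phi$. For $\Phi=A_{n-1}$ this is $\cS_n^r$ modulo the line $\RR(1,\dots,1)$. The following count is due to Shi for $r=1$, and follows from the work of Yoshinaga in general.

\begin{theorem}{\rm\cite{Shi,Yoshinaga}}\label{Shicount}
If $r$ is constant, then $|\cR(\cS_\Phi^r)|=(rh+1)^\ell$.
\end{theorem}

The same number arises from the matrix-forest theorem. For a linearly independent set $S\subseteq\Phi^+$, put $M_S=(\ip\alpha{\beta^\vee})_{\alpha,\beta\in S}$. This integer matrix is a Gram matrix times a positive diagonal matrix, so $\det M_S>0$; we set $\det M_\emptyset=1$. The Laplacian $v\mapsto\sum_{\alpha\in\Phi^+}\ip\alpha v\alpha^\vee$ of the Weyl group, studied by Chapuy and Douvropoulos, is multiplication by $h$. The Cauchy--Binet expansion of its characteristic polynomial reads as follows.

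\begin{theorem}{\rm\cite{BPT,CD1,CD2}}\label{Laplace}
We have $\sum_S \det M_S\cdot t^{\ell-|S|}=(t+h)^\ell$, where $S$ runs over the linearly independent subsets of $\Phi^+$.
\end{theorem}

In type $A$ the set $S$ is a forest, and $\det M_S$ is the number of ways to choose a root in each of its components. This suggests the following objects. A {\bf rooted colored $\Phi$-forest} is a triple $(S,\kappa,q)$ consisting of
\begin{itemize}
\item a linearly independent set $S\subseteq\Phi^+$ of {\bf edges};
\item a {\bf rooting} $\kappa\in\ZZ^S/M_S\ZZ^S$;
\item a {\bf color} $q_\alpha\in\{1,\dots,r(H_{\alpha,k_\alpha})\}$ for each $\alpha\in S$, where $(k_\alpha)_{\alpha\in S}$ represents $\kappa$.
\end{itemize}
The number $r(H_{\alpha,k_\alpha})$ does not depend on the representative, because $r$ is invariant under translations by $Q^\vee$. Let $\cF_\Phi^r$ be the set of these forests. For $\Phi=A_{n-1}$ and constant $r$ it is $\cT_n^r$, and in types $B$, $C$, $D$ it consists of decorated signed graphs; see Section 3.

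The tree bijections for Shi arrangements that we know of, including those of \cite{Bernardi,Bernardi2,DB,Levear}, belong to type $A$. So does the recent work \cite{BG} on the Pak--Stanley labeling. In other types, Shi regions have been matched with the finite torus $Q^\vee/(rh+1)Q^\vee$ and with nonnesting parking functions \cite{ARR,Shi,Sommers,Thiel}, and in type $C$ with integer sequences \cite{Meszaros}. We are not aware of an earlier bijection between the objects counted in Theorems \ref{Shicount} and \ref{Laplace} beyond type $A$. Our main result, Theorem \ref{Main}, is such a bijection for every $\Phi$ and every weight.

Three known ideas enter the construction. Minimal alcoves go back to Shi \cite{Shi}; see also \cite{Athanasiadis,DFHM,Thiel}. Sorting regions by their nearest faces is due to Drton and Klivans \cite{DK} and Kabluchko \cite{Kabluchko}. Tilings of zonotopes \cite{Shephard} were turned into matrix-tree bijections by Backman, Baker and Yuen \cite{BBY} and McDonough \cite{McDonough}. The new step joining them is Lemma \ref{key}, which says that an alcove is minimal exactly when a certain point of a permutohedron lies in the corresponding chamber.

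\section{Main Results}

Section 2.1 states the bijection for all root systems and two consequences, which are proved in Section 4. Section 2.2 inverts $\Psi_n^r$ and compares the two maps.

\subsection{Bijection $\cR(\cS_\Phi^r)\to\cF_\Phi^r$}

Let $E_\QQ$ be the rational span of $\Phi$. Fix a point $b\in A_0$ that is {\bf generic}, meaning that $\ip vb\notin\QQ$ for all nonzero $v\in E_\QQ$. Almost every point of $A_0$ is generic. Fix also a total order on $\Phi^+$. Vectors indexed by positive roots are compared lexicographically in this order. For $x\in E$, let
\[
\Phi_x=\{\alpha\in\Phi\mid\ip\alpha x\in\ZZ\},\qquad \Phi_x^+=\Phi_x\cap\Phi^+,\qquad U_x=\spn\Phi_x,
\]
and write $r_\alpha=r(H_{\alpha,\ip\alpha x})$ for $\alpha\in\Phi_x$. These data do not change when $x$ is translated by $Q^\vee$.

Every region $\Delta$ of $\cS_\Phi^r$ contains a unique alcove $A_\Delta$ separated from $A_0$ by the fewest hyperplanes of $\cH$. The point of $\overline\Delta$ nearest to $b$ lies in $\overline{A_\Delta}$. Both facts are proved in Proposition \ref{low}.

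\begin{definition}\label{forward}
Let $\Delta\in\cR(\cS_\Phi^r)$, and let $x$ be the point of $\overline\Delta$ nearest to $b$. For $\alpha\in\Phi_x^+$, put $n_\alpha=1$ if $\ip\alpha\cdot<\ip\alpha x$ on $A_\Delta$, and $n_\alpha=0$ otherwise. Let $s$ be the lexicographically least real solution of
\begin{equation}\label{system}
x-b=\sum_{\alpha\in\Phi_x^+}(s_\alpha-n_\alpha r_\alpha)\,\alpha^\vee,\qquad 0\le s_\alpha\le r_\alpha .
\end{equation}
Put $S=\{\alpha\mid 0<s_\alpha<r_\alpha\}$ and $y=b+\sum_{\alpha\in S}s_\alpha\alpha^\vee$. Define
\[
\Theta_\Phi^r(\Delta)=(S,\kappa,q),\qquad \kappa=\text{the class of }(\ip\alpha y)_{\alpha\in S},\qquad q_\alpha=\lceil s_\alpha\rceil .
\]
\end{definition}

\begin{definition}\label{backward}
Let $F=(S,\kappa,q)\in\cF_\Phi^r$.
\begin{itemize}
\item[(i)] Take the unique $y=b+\sum_{\alpha\in S}s_\alpha\alpha^\vee$ such that $(\ip\alpha y)_{\alpha\in S}$ is an integer vector in the class $\kappa$ and $\lceil s_\alpha\rceil=q_\alpha$ for all $\alpha\in S$.
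\item[(ii)] For $\beta\in\Phi_y^+\setminus S$, write $\beta^\vee=\sum_{\alpha\in S}c_\alpha\alpha^\vee$. Call $\beta$ {\bf active} if the first $\alpha$ with $c_\alpha\ne0$ precedes $\beta$ and has $c_\alpha>0$. Put $s_\beta=r_\beta$ if $\beta$ is active, and $s_\beta=0$ otherwise.
\item[(iii)] Put
\[
z=\sum_{\alpha\in\Phi_y^+}\Big(\frac{r_\alpha}2-s_\alpha\Big)\alpha^\vee,\qquad
x=b+\sum_{\alpha\in\Phi_y^+}s_\alpha\alpha^\vee-\sum_{\alpha\in\Phi_y^+,\ \ip\alpha z<0}r_\alpha\alpha^\vee .
\]
\end{itemize}
Let $\Delta_F$ be the region containing $x+\eps z$ for all small $\eps>0$.
\end{definition}

\begin{theorem}\label{Main}
For every irreducible crystallographic root system $\Phi$ and every weight $r$, the map
\[
\Theta_\Phi^r:\cR(\cS_\Phi^r)\to\cF_\Phi^r
\]
is a well-defined bijection with inverse $F\mapsto\Delta_F$. The edges of $\Theta_\Phi^r(\Delta)$ form a basis of the normal space of the smallest face of $\overline\Delta$ containing the point nearest to $b$.
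\end{theorem}

The proof does not use the cardinality of either set. To state the enumerative consequence, let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and $\theta=\sum_i m_i\alpha_i$ the highest root, and put
\[
h_r=r(H_{\theta,1})+\sum_{i=1}^\ell m_i\,r(H_{\alpha_i,0}).
\]
For constant $r$ we have $h_r=rh$.

\begin{corollary}\label{count}
Exactly $\binom\ell k h_r^k$ forests in $\cF_\Phi^r$ have $k$ edges, and exactly this many regions have their nearest point in the relative interior of a face of codimension $k$. The characteristic polynomial of $\cS_\Phi^r$ is $(t-h_r)^\ell$.
\end{corollary}

Thus $\Theta_\Phi^r$ matches, coefficient by coefficient, the characteristic polynomial of the Shi arrangement with that of the Laplacian. Composing with the classical labeling of minimal alcoves gives a Pr\"ufer code in closed form.

\begin{corollary}\label{code}
Let $r$ be constant. With $y$ and the active roots as in Definition {\rm\ref{backward}}, the following map is a bijection:
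\[
\cF_\Phi^r\to Q^\vee/(rh+1)Q^\vee,\qquad
F\mapsto\sum_{\alpha\in\Phi^+}\lfloor\ip\alpha y\rfloor\,\alpha^\vee-\sum_{\beta\ \mathrm{active}}\beta^\vee .
\]
\end{corollary}

The finite torus is the standard set of parking functions for $\Phi$ \cite{Haiman}. In type $A_{n-1}$ it is $(\ZZ/(rn+1))^n$ modulo constant vectors, and each class contains one $r$-parking function \cite{Stanley}. So Corollary \ref{code} includes an explicit bijection from $\cT_n^r$ to $r$-parking functions; compare \cite[Remark 2.5]{FWZ}.

\subsection{Bijection $\cT_n^r\to\cR(\cS_n^r)$}

In type $A$, the map $\Theta_\Phi^r$ is a new bijection onto $\cT_n^r$ rather than $\Psi_n^r$ itself. However, $\Psi_n^r$ is also a nearest point construction, for the asymmetric distance
\[
N(u)=\sum_{j=1}^n\big(\max_i u_i-u_j\big),
\]
and this leads to its inverse. Fix $b\in\RR^n$ with $b_1>\dots>b_n>b_1-1$, and put $d_{ijk}=-c_{ijk}(b)>0$. Take a colored rooted forest with parents $p_j$ and colors $q_j$, and write $d_j=d_{p_jjq_j}$ for a non-root $j$. The {\bf depth} of a vertex is the sum of the numbers $d_j$ along its path to the root. List the non-roots as $j_1,\dots,j_m$ by weakly increasing depth, and define polynomials $u_j(\eps)$ by
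\[
u_j=0\quad\text{if $j$ is a root},\qquad u_j=u_{p_j}-d_j-\eps^a\quad\text{if }j=j_a .
\]

\begin{theorem}\label{inverse}
For small $\eps>0$, the point $b+u(\eps)$ lies in a region $\Delta$ of $\cS_n^r$, and $\Psi_n^r(\Delta)$ is the given forest. Moreover, $b+u(0)$ minimizes $N(x-b)$ over $x\in\overline\Delta$.
\end{theorem}

\begin{proof}
At $b+u(\eps)$ we have $c_{ijk}=u_i-u_j-d_{ijk}$. If $j$ is a root, all these entries are negative, because $u_i\le0$.

Let $j=j_a$. The entry $c_{p_jjq_j}$ equals $\eps^a$. For $(i,k)\ne(p_j,q_j)$ we have
\[
c_{ijk}=\eps^a+g(\eps),\qquad g=u_i-u_{p_j}+d_j-d_{ijk}.
\]
We claim that $g$ has a nonzero term of degree less than $a$. This is clear if $g(0)\ne0$. If $g(0)=0$, then $u_i(0)=u_j(0)+d_{ijk}$. So $i$, like $p_j$, has smaller depth than $j$, and $g$ has no term of degree $a$ or more. It remains to exclude $g=0$. The nonconstant terms of $u_i$ list the non-roots on the path from $i$ to its root. Hence $g=0$ would force $i=p_j$ or both $i$ and $p_j$ to be roots. In both cases $u_i=u_{p_j}$, so $d_{ijk}=d_j$ and $b_i-b_{p_j}\in\ZZ$. This gives $(i,k)=(p_j,q_j)$, a contradiction.

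For small $\eps$ it follows that $|g(\eps)|>\eps^a$, so $c_{ijk}$ is negative or larger than $\eps^a$. Thus no entry vanishes, the signs do not depend on small $\eps$, and the least positive entries are in the prescribed positions.

Finally, $b+u(0)\in\overline\Delta$. Let $x\in\overline\Delta$, and add a constant vector to $x$ so that $\max_j(x_j-b_j)=0$. The inequalities $c_{p_jjq_j}(x)\ge0$ say that $x_j-b_j\le x_{p_j}-b_{p_j}-d_j$. Induction from the roots gives $x_j-b_j\le u_j(0)$ for all $j$, so $N(x-b)\ge N(u(0))$.
\end{proof}

This proves directly that $\Psi_n^r$ is surjective. It also shows a special feature of $\Psi_n^r$: the forest is a set of Shi hyperplanes $c_{p_jjq_j}=0$ through the nearest point, and this set determines the region. The edges of $\Theta_\Phi^r(\Delta)$ also give hyperplanes of $\cH$ through the nearest point, but these need not belong to $\cS_\Phi^r$. No other choice of bijection can avoid this in all types.

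\begin{proposition}\label{G2}
Let $\Phi=G_2$ and $r=1$, and consider the regions whose nearest point to a generic $b$ is a vertex. It is impossible to assign distinct pairs of Shi lines to these regions so that each pair meets at the nearest point of its region and each basis $S\subseteq\Phi^+$ is the set of normals of exactly $\det M_S$ pairs.
\end{proposition}

\begin{proof}
Let $v$ be a vertex on $m$ Shi lines. A region with nearest point $v$ lies in the half-plane $\ip{x-v}{v-b}\ge0$. By genericity the boundary of this half-plane is not one of the $m$ lines, so the half-plane contains $m-1$ of the sectors at $v$. Hence at most $m-1$ assigned pairs meet at $v$.

Choose coordinates $(\xi,\eta)$ in which the short positive roots are $\xi,\ \xi+\eta,\ 2\xi+\eta$ and the long ones are $3\xi+2\eta,\ 3\xi+\eta,\ \eta$. Roots in the same position in the two lists are orthogonal. The Shi lines through five of the vertices are counted below.
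\[
\begin{array}{l|ccccc}
&(0,0)&(1,-1)&(0,1)&(\frac13,0)&(-\frac13,1)\\ \hline
\text{lines with a short normal}&3&3&3&0&0\\
\text{lines with a long normal}&3&1&2&3&3\\
\text{orthogonal pairs of lines}&3&1&2&0&0
\end{array}
\]
So at most $5+3+4+2+2=16$ assigned pairs meet at these points.

Each basis $S$ gives four pairs of Shi lines. If $S$ is orthogonal, then $\det M_S=4$ and all four are assigned. This accounts for $6$ pairs at the five points. For each of the six bases with two roots of equal length, $\det M_S=3$, and three of its four pairs meet at points of the table. At least two of those three are assigned. Altogether at least $6+12=18$ assigned pairs meet at the five points, a contradiction.
\end{proof}

\section{Rooted Colored $\Phi$-Forests}

This section justifies steps (i) and (ii) of Definition \ref{backward} and describes the forests of the classical types. We begin with a consequence of genericity.

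\begin{lemma}\label{generic}
If $S\subseteq\Phi_x$ and $x-b\in E_\QQ+\spn S$, then $S$ spans $U_x$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero rational combination $v$ of elements of $\Phi_x$ that is orthogonal to $S$. Both $\ip vx$ and $\ip v{x-b}$ are rational. So $\ip vb$ is rational, which is impossible.
\end{proof}

\begin{proposition}\label{vector}
Let $S\subseteq\Phi^+$ be linearly independent.
\begin{itemize}
\item[{\rm(a)}] If $y=b+\sum_{\alpha\in S}s_\alpha\alpha^\vee$ and $S\subseteq\Phi_y$, then $S$ is a basis of $U_y$ and every $s_\alpha$ is irrational.
\item[{\rm(b)}] For each forest $(S,\kappa,q)$ there is exactly one point $y$ as in Definition {\rm\ref{backward}(i)}, and it satisfies $0<s_\alpha<r_\alpha$ for all $\alpha\in S$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{generic}, $S$ spans $U_y$. If $s_\alpha$ were rational, the same lemma would show that $S\setminus\{\alpha\}$ spans $U_y$, contradicting independence. This proves (a).

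For $k\in\ZZ^S$, the equations $\ip\alpha y=k_\alpha$ read $M_Ss=k-(\ip\alpha b)_{\alpha\in S}$, so they have a unique solution $s$. Adding $M_Sm$ to $k$, with $m\in\ZZ^S$, adds $m$ to $s$. Hence exactly one $k$ in the class $\kappa$ gives $\lceil s_\alpha\rceil=q_\alpha$ for all $\alpha$. Since $1\le q_\alpha\le r_\alpha$ and $s_\alpha$ is irrational, we have $0<s_\alpha<r_\alpha$.
\end{proof}

The next statement is the usual lexicographic tiling of a zonotope, in the form we need. For $s\in\RR^{\Phi_x^+}$ put
\[
z(s)=\sum_{\alpha\in\Phi_x^+}\Big(\frac{r_\alpha}2-s_\alpha\Big)\alpha^\vee,\qquad
Z_x=\{z(s)\mid 0\le s_\alpha\le r_\alpha\text{ for all }\alpha\in\Phi_x^+\}.
\]
Given a basis $S\subseteq\Phi_x^+$ of $U_x$, we call roots of $\Phi_x^+\setminus S$ active by the rule in Definition \ref{backward}(ii).

\begin{proposition}\label{lex}
Let $z\in Z_x$, let $s$ belong to the polytope
\[
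P=\{s\mid z(s)=z,\ 0\le s_\alpha\le r_\alpha\text{ for all }\alpha\in\Phi_x^+\},
\]
and put $S=\{\alpha\mid0<s_\alpha<r_\alpha\}$.
\begin{itemize}
\item[{\rm(a)}] If $s$ is the least element of $P$, then $S$ is linearly independent.
\item[{\rm(b)}] Suppose $S$ is a basis of $U_x$. Then $s$ is the least element of $P$ if and only if $s_\beta=r_\beta$ for all active $\beta$ and $s_\beta=0$ for all other $\beta\notin S$.
\end{itemize}
\end{proposition}

\begin{proof}
If $e$ is a nonzero linear relation among the coroots of $S$, then $s\pm\eps e\in P$ for small $\eps$, and one of these two vectors is less than $s$. This proves (a).

For (b), let $\beta\notin S$ and $\beta^\vee=\sum_{\alpha\in S}c_\alpha\alpha^\vee$. Let $e^\beta$ have entry $1$ at $\beta$, entry $-c_\alpha$ at $\alpha\in S$, and zeros elsewhere. Then $e^\beta$ is lexicographically negative exactly when $\beta$ is active. Every $s'\in P$ satisfies
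\[
s'-s=\sum_{\beta\notin S}(s'_\beta-s_\beta)\,e^\beta .
\]
If the stated condition holds, each nonzero summand is lexicographically positive, so $s'\ge s$. If it fails at an active $\beta$, then $s+\eps e^\beta$ is a smaller element of $P$. If it fails at an inactive $\beta$, then $s-\eps e^\beta$ is a smaller element of $P$.
\end{proof}

We now identify the forests of type $A$ with $r$-trees. The second half of the proof uses the recursion of \cite[Definition 2.1]{FWZ}.

\begin{proposition}\label{typeA}
For constant $r$, there are explicit bijections between $\cF_{A_{n-1}}^r$, the rooted forests on $[n]$ with edges colored by $[r]$, and $\cT_n^r$.
\end{proposition}

\begin{proof}
An independent set $S$ of roots $e_i-e_j$ is a forest on $[n]$, and $M_S$ has one diagonal block for each component. Consider a component with $m$ vertices. Its edges form a basis of the root lattice $A_{m-1}$, so its block has determinant $m$. Given an integer vector $k$, choose integers $u_j$ on this component with $u_i-u_j=k_{e_i-e_j}$ along its edges. The residue of $\sum_ju_j$ modulo $m$ is well defined, takes all values, and vanishes on the columns of $M_S$. So it identifies the cokernel of the block with $\ZZ/m$. For the residue $a\in\{0,\dots,m-1\}$, root the component at its $(a+1)$-st smallest vertex. This is the first bijection.

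Given a colored rooted forest, put $f(j)=(o_1,\dots,o_r)$ if $j$ is a root. Otherwise obtain $f(j)$ from $f(p_j)$ by deleting the entry in position $q_j$ and appending $v_{p_j}$. Add the vertices with parents before children, joining $v_j$ to the entries of $f(j)$. By induction these entries are mutually adjacent, so we get an element of $\cT_n^r$.

Conversely, take an element of $\cT_n^r$. Its father sets do not depend on the order of construction \cite[Proposition 3.3]{FWZ}. If the father set of $v_j$ is $O$, then $j$ must be a root. Otherwise, exactly one father $v_i$ of $v_j$ has all the other fathers of $v_j$ among its own fathers, namely the one added last. We must then take $p_j=i$, and $q_j$ must be the position in $f(i)$ of the unique entry that is not a father of $v_j$. By induction along the order of construction, exactly one colored forest produces the given $r$-tree.
\end{proof}

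\begin{remark}
In types $B$, $C$ and $D$, regard $e_i-e_j$ and $e_i+e_j$ as positive and negative edges, and $e_i$ or $2e_i$ as half-edges. The independent sets are the signed graphs in which each component is a tree, a tree with one half-edge, or a graph whose only cycle is negative and which has no half-edge \cite{Zaslavsky}. Such a component on $m$ vertices has $m$, $2$ or $4$ rootings, respectively.
\end{remark}

\section{Proof of Theorem \ref{Main}}

The map $\Theta_\Phi^r$ passes through the following stages, and we reverse each of them:
\[
\Delta\ \longrightarrow\ A_\Delta\ \longrightarrow\ (x,z)\ \longrightarrow\ s\ \longrightarrow\ (S,\kappa,q).
\]
An {\bf affine root} is a function $a=\ip\alpha\cdot-k$ with $\alpha\in\Phi$ and $k\in\ZZ$. Its gradient is $\alpha$, and we write $r(a)=r(H_{\alpha,k})$. Since $0<\ip\alpha b<1$ for $\alpha\in\Phi^+$, the number $a(b)$ is never an integer, and
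\begin{equation}\label{shi}
\{a=0\}\in\cS_\Phi^r\iff |a(b)|<r(a).
\end{equation}
The {\bf wall roots} of an alcove are the $\ell+1$ affine roots that are positive on it and vanish on one of its facets. We use two standard facts; see \cite[Chapters 1 and 4]{Humphreys}.
\begin{itemize}
\item[(F1)] The group $\widetilde W$ acts simply transitively on the alcoves, which are simplices. The gradients of two distinct wall roots of an alcove have nonpositive inner product.
\item[(F2)] The set $\Phi_x$ is a root system in $U_x$. The alcoves $A$ with $x\in\overline A$ correspond bijectively to its open chambers $C\subseteq U_x$, where $x+\eps z\in A$ for $z\in C$ and small $\eps>0$. The simple roots of $C$ are the gradients of the wall roots of $A$ vanishing at $x$.
\end{itemize}
The numbers $r_\alpha$ are invariant under the Weyl group $W_x$ of $\Phi_x$, since the reflections in the hyperplanes through $x$ belong to $\widetilde W$. If $\Phi_x$ is empty, we take $C=Z_x=\{0\}$.

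Call an alcove {\bf low} if $a(b)>-r(a)$ for each of its wall roots $a$. By \eqref{shi}, this means that each of its walls separating it from $b$ belongs to $\cS_\Phi^r$. For constant $r$, the existence and uniqueness in the next proposition are known \cite{DFHM,Shi,Thiel}. We give a short proof that covers all weights.

\begin{proposition}\label{low}
Each region $\Delta$ contains exactly one low alcove $A_\Delta$. It is the unique alcove in $\Delta$ separated from $A_0$ by the fewest hyperplanes of $\cH$, and its closure contains the point of $\overline\Delta$ nearest to $b$.
\end{proposition}

\begin{proof}
Write $A\to A'$ if $A'$ is the reflection of $A$ in a wall whose wall root satisfies $a(b)<-r(a)$. Such a step stays in the same region and lowers by one the number of hyperplanes separating the alcove from $b$. So every sequence of steps terminates, and the terminal alcoves are the low ones.

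Suppose two steps leave $A$, through distinct wall roots $a$ and $a'$. Then $\ell\ge2$, since for $\ell=1$ we would have $a+a'=1$, while both are negative at $b$. The two facets therefore meet in a face of codimension two. By (F2), the affine roots that vanish on this face and are positive on $A$ form a positive system of rank two with simple roots $a,a'$. Any other member of this system is $c=ma+m'a'$ with integers $m,m'\ge1$. It is conjugate to $a$ or $a'$, so
\[
c(b)\le a(b)+a'(b)<-r(a)-r(a')<-r(c).
\]
Consequently, both galleries going around the face from $A$ to the opposite alcove consist of steps $\to$.

Thus $\to$ is terminating and locally confluent. By Newman's lemma \cite{Newman}, each class of the equivalence relation it generates has a unique terminal element, which is reached by steps from every element of the class. These classes are the regions. Indeed, a shortest gallery between two alcoves of a region crosses no hyperplane of $\cS_\Phi^r$, so each crossing is a step or a reversed step. This proves the first two assertions.

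The reflection in a step $A\to A'$ moves each point of $\overline A$ weakly closer to $b$. So for each point of $\overline\Delta$ there is a point of $\overline{A_\Delta}$ that is at least as close to $b$. The nearest point of the convex set $\overline\Delta$ is unique, so it lies in $\overline{A_\Delta}$.
\end{proof}

For a chamber $C$ of $\Phi_x$, let $\Pi_C$ be its set of simple roots. For $\alpha\in\Phi_x^+$, let $n_\alpha$ be $1$ if $\alpha$ is negative on $C$ and $0$ otherwise. This agrees with Definition \ref{forward} when $C$ corresponds to $A_\Delta$. Put
\[
\rho_C=\frac12\sum_{\alpha\in\Phi_x,\ \alpha>0\text{ on }C}r_\alpha\alpha^\vee,\qquad
\Gamma_C=\sum_{\gamma\in\Pi_C}\RR_{\ge0}\,\gamma^\vee .
\]
Directly from the definitions,
\begin{equation}\label{rho}
\rho_C-z(s)=\sum_{\alpha\in\Phi_x^+}(s_\alpha-n_\alpha r_\alpha)\,\alpha^\vee .
\end{equation}

\begin{lemma}\label{zonotope}
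We have $\ip\gamma{\rho_C}=r_\gamma$ for all $\gamma\in\Pi_C$. A point $z\in C$ belongs to $Z_x$ if and only if $\rho_C-z\in\Gamma_C$.
\end{lemma}

\begin{proof}
The reflection in $\gamma$ permutes the other roots that are positive on $C$ and preserves their weights. So it sends $\rho_C$ to $\rho_C-r_\gamma\gamma^\vee$, which is the first assertion.

If $z\in Z_x$, then \eqref{rho} expresses $\rho_C-z$ as a nonnegative combination of coroots that are positive on $C$. Hence $\rho_C-z\in\Gamma_C$.

Conversely, suppose $\rho_C-z\in\Gamma_C$. The support function of $Z_x$ is
\[
\varphi(u)=\frac12\sum_{\alpha\in\Phi_x^+}r_\alpha|\ip u{\alpha^\vee}|,\qquad u\in U_x .
\]
It is $W_x$-invariant and equals $\ip u{\rho_C}$ for $u\in\overline C$. Given $u\in U_x$, let $u^+$ be its conjugate in $\overline C$, so that $u^+-u\in\Gamma_C$. Then
\[
\ip uz\le\ip{u^+}z\le\ip{u^+}{\rho_C}=\varphi(u).
\]
As this holds for all $u$, we get $z\in Z_x$.
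\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $A$ be an alcove and $x\in\overline A$. Let $C$ be the corresponding chamber of $\Phi_x$, and put $z=\rho_C-(x-b)$. The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $A$ is low, and $x$ is the point of $\overline A$ nearest to $b$;
\item[{\rm(b)}] $z\in C\cap Z_x$.
\end{itemize}
\end{lemma}

\begin{proof}
The point $x$ is the nearest point of $\overline A$ exactly when $x-b$ is a nonnegative combination of the gradients of the wall roots vanishing at $x$. By (F2), this says that $x-b\in\Gamma_C$. It holds under (a), and by Lemma \ref{zonotope} it also holds under (b). So we may assume
\[
x-b=\sum_{\gamma\in\Pi_C}c_\gamma\gamma^\vee,\qquad c_\gamma\ge0 .
\]
In particular $z\in U_x$. By Lemma \ref{zonotope}, it remains to show that $A$ is low if and only if $z\in C$.

Let $a$ be a wall root of $A$ with gradient $\beta$. If $a(x)>0$, then (F1) gives
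\[
a(b)=a(x)-\sum_{\gamma\in\Pi_C}c_\gamma\ip\beta{\gamma^\vee}>0,
\]
so the condition $a(b)>-r(a)$ holds automatically. If $a(x)=0$, then $\beta\in\Pi_C$, and Lemma \ref{zonotope} gives
\[
a(b)=-\ip\beta{x-b}=\ip\beta z-r(a).
\]
Therefore $A$ is low if and only if $\ip\beta z>0$ for all $\beta\in\Pi_C$, that is, $z\in C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main}]
\emph{The map $\Theta_\Phi^r$ is well defined.} Let $\Delta$ have nearest point $x$. By Proposition \ref{low}, $x$ is also the nearest point of $\overline{A_\Delta}$. Let $C$ be the chamber of $\Phi_x$ corresponding to $A_\Delta$. By Lemma \ref{key}, the point $z=\rho_C-(x-b)$ lies in $C\cap Z_x$. By \eqref{rho}, the solutions of \eqref{system} form the nonempty polytope $P$ of Proposition \ref{lex}. So the least solution $s$ exists, and $S$ is independent.

For $\alpha\notin S$ we have $s_\alpha\in\{0,r_\alpha\}$, so \eqref{system} gives $x-y\in Q^\vee$. Hence $\Phi_y=\Phi_x$, with the same numbers $r_\alpha$. In particular $(\ip\alpha y)_{\alpha\in S}$ is an integer vector and $1\le q_\alpha\le r(H_{\alpha,\ip\alpha y})$. Thus $F=\Theta_\Phi^r(\Delta)$ belongs to $\cF_\Phi^r$. By Proposition \ref{vector}(a), $S$ is a basis of $U_x$.

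\medskip
\emph{We have $\Delta_F=\Delta$.} Apply Definition \ref{backward} to this $F$. Step (i) returns $y$ and $(s_\alpha)_{\alpha\in S}$, by Proposition \ref{vector}(b). Step (ii) returns the other entries of $s$, by Proposition \ref{lex}(b). Step (iii) then returns $z(s)=z$. Since $z\in C$, we have $n_\alpha=1$ exactly when $\ip\alpha z<0$, so by \eqref{system} step (iii) also returns $x$. Finally, $x+\eps z\in A_\Delta\subseteq\Delta$.

\medskip
\emph{Every forest is obtained.} Let $F=(S,\kappa,q)$ be arbitrary. By Proposition \ref{vector}, step (i) defines $y$, the set $S$ is a basis of $U_y$, and $0<s_\alpha<r_\alpha$ for $\alpha\in S$. So steps (ii) and (iii) define $s$, $z$ and $x$. We have $x-y\in Q^\vee$, so $\Phi_x=\Phi_y$ with the same weights, and $z=z(s)\in Z_x$.

Moreover $z\in b-y+E_\QQ$. For $\alpha\in\Phi_x$, the number $\ip\alpha z$ therefore differs from $\ip\alpha b$ by a rational number, and so it is nonzero. Hence $z$ lies in an open chamber $C$ of $\Phi_x$, and $x+\eps z$ lies in the corresponding alcove $A$. In particular $\Delta_F$ is well defined.

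By \eqref{rho}, the definition of $x$ says that $x-b=\rho_C-z$. Lemma \ref{key} shows that $A$ is low with nearest point $x$. By Proposition \ref{low}, $A=A_{\Delta_F}$ and $x$ is the nearest point of $\overline{\Delta_F}$. The vector $s$ solves \eqref{system} for $\Delta_F$, and it is the least solution by Proposition \ref{lex}(b). Therefore $\Theta_\Phi^r(\Delta_F)=F$.

\medskip
\emph{The nearest face.} The smallest face of $\overline\Delta$ containing $x$ spans the intersection of the Shi hyperplanes through $x$. Let $S'\subseteq\Phi_x^+$ be the set of their normals. Since $x$ is the nearest point, $x-b\in\spn S'$. By Lemma \ref{generic}, the normal space $\spn S'$ of the face is $U_x$, of which $S$ is a basis.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{count}]
The wall roots of $A_0$ are $a_0=1-\ip\theta\cdot$ and $a_i=\ip{\alpha_i}\cdot$ for $i\in[\ell]$. With $m_0=1$ they satisfy $\sum_{i=0}^\ell m_ia_i=1$. An alcove $wA_0$ is low exactly when $w^{-1}b$ lies in
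\[
D=\{x\mid a_i(x)>-r(a_i)\text{ for }0\le i\le\ell\}.
\]
As in Shi's argument \cite{Shi}, $D$ is a simplex bounded by hyperplanes of $\cH$ and similar to $A_0$, here with ratio $1+h_r$. It contains $(1+h_r)^\ell$ alcoves, and each alcove contains exactly one point $w^{-1}b$. So $|\cF_\Phi^r|=(1+h_r)^\ell$, by Proposition \ref{low} and Theorem \ref{Main}.

Let $f_k$ be the number of forests in $\cF_\Phi^r$ with $k$ edges. Multiplying the weight by a positive integer $m$ multiplies $f_k$ by $m^k$. Thus $\sum_kf_km^k=(1+mh_r)^\ell$ for all $m$, and $f_k=\binom\ell kh_r^k$. The statement about regions follows from Theorem \ref{Main}.

Kabluchko \cite{Kabluchko} proved, for any real arrangement and almost every $b$, that the number of regions whose nearest point lies in the relative interior of a $d$-dimensional face is the absolute value of the coefficient of $t^d$ in the characteristic polynomial. Since these coefficients alternate in sign, the polynomial is $(t-h_r)^\ell$.
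\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{code}]
Let $\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha^\vee$. For an alcove $A=wA_0$, put
\[
\sigma_A=w(\rho/h),\qquad K(A)=\sum_{\alpha\in\Phi^+}\lfloor\ip\alpha{\sigma_A}\rfloor\,\alpha^\vee .
\]
Every wall root of $A$ takes the value $1/h$ at $\sigma_A$. Crossing the wall whose wall root has gradient $\gamma$ therefore subtracts $\gamma^\vee$ from both $h\sigma_A$ and $K(A)$. It follows that $h\sigma_A=\rho+K(A)$ for all $A$. In particular $K$ is injective, and $K(A+\nu)=K(A)+h\nu$ for $\nu\in Q^\vee$.

We first show that $K$ induces a bijection from low alcoves to $Q^\vee/(rh+1)Q^\vee$, a form of the classical labeling \cite{Sommers,Thiel}. For $\lambda\in Q^\vee$, let
\[
u(\lambda)=\frac{b+r\rho+r\lambda}{rh+1}.
\]
By genericity this point lies in an alcove $A(\lambda)$. A wall root $a$ of $A$ takes the value $(a(b)+r)/(rh+1)$ at $u(K(A))$. So $A$ is low if and only if $A(K(A))=A$, and $K$ maps the low alcoves bijectively onto the solutions of $\lambda=K(A(\lambda))$. Adding $(rh+1)\nu$ to $\lambda$ translates $A(\lambda)$ by $r\nu$, and hence adds $\nu$ to $\lambda-K(A(\lambda))$. So each class modulo $(rh+1)Q^\vee$ contains exactly one solution.

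Now let $F=\Theta_\Phi^r(\Delta)$. By Definition \ref{backward}, $x=y+r\nu$, where
\[
\nu=\sum_{\beta\ \mathrm{active}}\beta^\vee-\sum_{\alpha\in\Phi_x^+}n_\alpha\alpha^\vee .
\]
Using $\sum_{\alpha\in\Phi^+}\ip\alpha\nu\alpha^\vee=h\nu$, we obtain
\begin{align*}
K(A_\Delta)&=\sum_{\alpha\in\Phi^+}\lfloor\ip\alpha x\rfloor\,\alpha^\vee-\sum_{\alpha\in\Phi_x^+}n_\alpha\alpha^\vee\\
&=\sum_{\alpha\in\Phi^+}\lfloor\ip\alpha y\rfloor\,\alpha^\vee-\sum_{\beta\ \mathrm{active}}\beta^\vee+(rh+1)\nu .
\end{align*}
So the map in the corollary is the composite of the bijections $F\mapsto A_{\Delta_F}$ and $K$.
\end{proof}

Forests whose edges are Shi hyperplanes, in the sense of Proposition \ref{G2}, cannot exist in all types. We have not determined for which root systems they do. We close by computing $\Theta_\Phi^r$ and its inverse in one case.

\begin{example}
Let $\Phi=B_2$ and $r=1$. Order the positive roots as $e_1-e_2,\ e_2,\ e_1,\ e_1+e_2$, with coroots $(1,-1),\ (0,2),\ (2,0),\ (1,1)$. Take a generic $b$ very close to $(0.6,0.1)$. Non-integer values below are rounded.

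The region $\Delta=\{x_1-x_2>1,\ x_2>1\}$ has nearest point $x=(2,1)$. Here $\Phi_x=\Phi$ and all $n_\alpha$ vanish, so \eqref{system} becomes
\[
(1.4,\,0.9)=s_1(1,-1)+s_2(0,2)+s_3(2,0)+s_4(1,1).
\]
The least solution is $s=(0,0,0.25,0.9)$. Thus $S=\{e_1,e_1+e_2\}$ and $y=(2,1)$. The matrix $M_S$ has columns $(2,2)$ and $(1,2)$, so $S$ has two rootings. The rooting of $\Theta_\Phi^r(\Delta)$ is the class of $(2,3)$, which is the nonzero one.

Conversely, start from the same $S$ with the zero rooting. Step (i) gives $(s_3,s_4)=(0.75,0.9)$ and $y=(3,1)$. Neither of the other two roots is active, so $z=(-0.4,0.1)$. The positive roots that are negative at $z$ are $e_1-e_2$, $e_1$ and $e_1+e_2$. Hence
\[
x=(3,1)-(1,-1)-(2,0)-(1,1)=(-1,1),
\]
and $x+\eps z$ lies in the region $\{x_2>1,\ x_1+x_2<0\}$.
\end{example}

\end{document}
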